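\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Failure of the numerical criterion]{Failure of the numerical criterion for the resultant and the hyperdiscriminant}
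\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct projective manifolds, in every dimension at least two, whose resultant and hyperdiscriminant form a numerically stable pair that is not semistable. This answers a question of Paul, Sun and Zhang. We also determine the connected reductive groups for which the generalized numerical criterion holds for irreducible representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $W$ be finite-dimensional rational representations of a connected complex reductive group $G$, and let $v\in V$ and $w\in W$ be non-zero. For a maximal torus $T$, write $\mathcal N_T(v)$ for the weight polytope of $v$. The following notions are due to Paul \cite{Paul12,Paul13}.

\begin{definition}
The pair $(v,w)$ is semistable if the closures of $G.[(v,w)]$ and $G.[(v,0)]$ in $\PP(V\oplus W)$ are disjoint. It is numerically semistable if $\mathcal N_T(v)\subset\mathcal N_T(w)$ for every maximal torus $T$.
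\end{definition}

Semistability says that $\log\|g.w\|-\log\|g.v\|$ is bounded below on $G$. Numerical semistability says that it is bounded below on each one parameter subgroup. The \emph{generalized numerical criterion} is the assertion that the two conditions agree. Paul, Sun and Zhang \cite[Theorem 1.3]{PSZ} proved it for $SL(2,\C)$ with $W$ irreducible. They disproved it for $SL(2,\C)$ with $W$ reducible, and for $SL(3,\C)$ with $V$ and $W$ irreducible and homogeneous.

The pair for which the criterion was originally wanted comes from K\"ahler geometry. A smooth linearly normal variety $X\subset\PP^N$ of degree at least two has a resultant $R_X$ and a hyperdiscriminant $\Delta_X$. We call
\[
(v,w)=\big(R_X^{\deg\Delta_X},\ \Delta_X^{\deg R_X}\big),\qquad G=SL(N+1,\C),
\]
the \emph{pair of $X$}. The two representations involved are irreducible and homogeneous. By \cite[Theorem A]{Paul12}, the Mabuchi functional $\cM$ satisfies
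\begin{equation}\label{e:paul}
c_X\,\cM(g^*\omega_{FS}|_X)=\log\|g.w\|-\log\|g.v\|+O(1)\qquad(g\in G)
\end{equation}
for a constant $c_X>0$. The examples of \cite{PSZ} are not pairs of varieties, and the following was left open there.

\begin{problem}[\cite{PSZ}]\label{problem}
Can the pair of a projective manifold be numerically semistable without being semistable?
\end{problem}

We show that it can, even if one also tests the embeddings given by any prescribed finite number of multiples of the polarization.

\begin{theorem}\label{t:main}
The following hold.
\begin{enumerate}
\item The generalized numerical criterion holds for all pairs with $W$ irreducible if and only if $G$ has semisimple rank at most one. For every other $G$ it fails for a pair with $V$ and $W$ both irreducible.
\item Let $n\geq2$, $N\geq 3n+1$ and $\ell_0\geq1$. There is a connected, smooth, linearly normal $X\subset\PP^N$ of dimension $n$, with ample canonical bundle and hyperplane bundle $L$, such that the pair of the embedding of $X$ by $|\ell L|$ is
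\begin{itemize}
\item numerically semistable, and in fact numerically stable, for every $\ell\leq\ell_0$;
\item not semistable for any $\ell\geq1$.
\end{itemize}
\end{enumerate}
\end{theorem}

Numerical stability is recalled at the end of Section \ref{s:examples}. The range $n\geq2$ is optimal. A curve carries a constant scalar curvature K\"ahler (cscK) metric, so its Mabuchi functional is bounded below \cite{BB} and its pair is semistable. We do not claim that the bound on $N$ is optimal.

\begin{remark}
Two positive results have appeared since \cite{PSZ}. Dervan and Reboulet \cite{DR} proved that semistability of any pair is detected by \emph{arcs}, that is, by elements of $G(\C(\!(t)\!))$. (Their word ``numerical'' refers to arcs, whereas ours always refers to one parameter subgroups.) Trusiani \cite{Tru} proved that uniform K-stability, which involves test configurations of all exponents, implies the existence of a cscK metric. It therefore implies the semistability of all the pairs in (2). Theorem \ref{t:main} shows that arcs are really needed in the first result, even for the pair of a manifold. It also shows that in the second, no bound on the exponent depending only on $n$ and $N$ is enough to control the Mabuchi functional, even on the first space of Bergman metrics.
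\end{remark}

We now describe the examples in (2). The manifold $X$ meets a linear space $\Lambda$ in two disjoint divisors $Z$ and $Z'$. The canonical class has very large degree on $Z$, so degenerations centred on $Z$ lower the Mabuchi functional. A test configuration of small exponent cannot use $Z$ without using $Z'$, and $Z'$ raises the functional by a larger amount. However, $X$ is tangent along $Z$, to a high order $k$, to a scroll swept out by linear spaces $\Lambda(t)$ with $\Lambda(0)=\Lambda$. An arc that follows $\Lambda(t)$ sees the thickened divisor $kZ$ but only one copy of $Z'$, and this reverses the balance.

Several ideas are borrowed. Destabilizing by a unipotent perturbation of a one parameter subgroup, and obtaining numerical semistability from a dimension count, both come from \cite{PSZ}. Deformation to the normal cone as a test of stability is due to Ross and Thomas \cite{RT}. For the link between instability and the energy part of the Mabuchi functional when $K_X$ is ample, see \cite{Ross,DK,Hattori}. The estimates of Section \ref{s:weights} are variants of those in \cite{Mumford,BHJ}.

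\section{The case of a reductive group}

In this section we prove Part (1) of Theorem \ref{t:main}.

\subsection{Semisimple rank at most one}
Let $W$ be irreducible and let $(v,w)$ be numerically semistable. The connected centre of $G$ acts on $W$ by a character. The inclusion of weight polytopes forces it to act on $v$ by the same character. We may therefore replace $G$ by its derived group, which is trivial or a quotient of $SL(2,\C)$. The assertion is then trivial, or is \cite[Theorem 1.3(1)]{PSZ}.

\subsection{Higher rank}
Dividing by the centre, we assume that $G$ is semisimple of rank at least two. Let $\mathcal F$ be its flag variety and $p=\dim\mathcal F$. For a large integer $a$ set
\[
V=H^0(\mathcal F,-aK_{\mathcal F}),\qquad W=H^0(\mathcal F,-(a+p)K_{\mathcal F}).
\]
Both are irreducible by the Borel--Weil theorem. Fix a maximal torus in a Borel subgroup, and let $o\in\mathcal F$ be the point fixed by the latter. On the big cell $U^-.o$ use exponential coordinates $x_\alpha$, indexed by the positive roots, and trivialize $K_{\mathcal F}$ by a $U^-$-invariant form. Let $2\rho$ be the sum of the positive roots. A dominant one parameter subgroup $\lambda$ acts on $s\in V$ by
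\begin{equation}\label{e:action}
(\lambda(t).s)(x)=t^{-a\langle\lambda,2\rho\rangle}\,s\big((t^{\langle\lambda,\alpha\rangle}x_\alpha)_\alpha\big),
\end{equation}
and it acts on $W$ by the same formula with $a+p$ in place of $a$. For a simple root $\alpha$, call the fibres of $\mathcal F\to G/P_\alpha$ the \emph{$\alpha$-lines}, where $P_\alpha$ is the corresponding minimal parabolic subgroup. The $x_\alpha$-axis is open in the $\alpha$-line through $o$.

Let $\xi\in\operatorname{Lie}U^-$ be the sum of root vectors for the negatives of two distinct simple roots. Choose linear forms $h,h'$ in the $x_\alpha$ such that $h(\xi)=0$, $h'(\xi)\neq0$, and $h$ is non-zero on the axis of every simple root. Let $\lambda_0$ be the sum of the positive coroots, and fix an integer $j>p\langle\lambda_0,2\rho\rangle$. For $a$ large we can choose $v\in V$, and a general $w\in W$, subject to
\[
v\equiv (h')^j \pmod{\fm_o^{j+1}},\qquad w\equiv h^j\pmod{\fm_o^{2j}}.
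\]

\noindent$\bullet$ \emph{$(v,w)$ is numerically semistable.} For $a$ large, vanishing to order $p+1$ along the $\alpha$-line at a given point $y\neq o$ imposes $p+1$ independent conditions on $w$. Since $\dim\mathcal F=p$, this happens at no such point. At $o$ the order of $w$ along each $\alpha$-line is $j=\mult_ov$. Hence for all $y\in\mathcal F$ and all simple $\alpha$,
\begin{equation}\label{e:lines}
\ord_y\big(w|_{\alpha\text{-line}}\big)\leq\mult_yv+p.
\end{equation}
Let $\lambda$ be dominant, and let $\ord_\lambda$ be the monomial valuation with weights $\langle\lambda,\alpha\rangle$. The least of these weights is attained at a simple root $\alpha$. Applying \eqref{e:lines} at $g^{-1}.o$ gives
\[
\ord_\lambda(g.w)\leq\langle\lambda,\alpha\rangle\big(\mult_o(g.v)+p\big)\leq\ord_\lambda(g.v)+p\langle\lambda,2\rho\rangle
\]
for every $g\in G$. By \eqref{e:action}, the lowest $\lambda$-weight of $g.w$ is at most that of $g.v$. Every one parameter subgroup is conjugate to a dominant one, so the claim follows.

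\medskip

\noindent$\bullet$ \emph{$(v,w)$ is not semistable.} Take $g(t)=\lambda_0(t)\exp(-t\xi)$, and use the supremum over the unit polydisc as the norm on $V$ and $W$. We have $\langle\lambda_0,\alpha\rangle\geq2$ for all positive $\alpha$. So, apart from the power of $t$ in front of \eqref{e:action}, $(g(t).s)(x)$ is the value of $s$ at a point with coordinates $t\xi+O(t^2)$. At such a point $v=h'(\xi)^jt^j+O(t^{j+1})$ and $w=O(t^{2j})$. Therefore
\[
\|g(t).w\|/\|g(t).v\|=O\big(|t|^{\,j-p\langle\lambda_0,2\rho\rangle}\big)\longrightarrow0 .
\]

\section{Weights of arcs}\label{s:weights}

In this section $X$ is a projective manifold of dimension $n\geq2$, $H$ is a very ample line bundle, and $d=H^n$. We write $\omega\in c_1(H)$ for the Bergman metric of a fixed basis $(\sigma_i)$ of $H^0(X,H)$. Pull-backs of divisor classes are omitted from the notation.

Let $J$ be an ideal sheaf on $X\times\PP^1$ cosupported in the fibre $t=0$. Choose a smooth birational model $\cX\to X\times\PP^1$, an isomorphism away from $t=0$, such that the central fibre $\cX_0$ has simple normal crossing support and $J\cO_{\cX}=\cO(-F)$. Put $\cH=H-F$. For a divisor class $D$ on $X$ define
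\[
e(J)=-\cH^{n+1},\qquad e_D(J)=-D\cdot\cH^n,
\]
and set
\[
\Phi(J)=\frac{n\mu}{n+1}\,e(J)-e_{K_X}(J),\qquad \mu=\frac{K_X\cdot H^{n-1}}{H^n}.
\]

By an \emph{arc} we mean a matrix $g(t)$ of polynomials that is invertible for $t\neq0$. It determines sections $\sigma_i(t)=\sum_j g_{ij}(t)\sigma_j$ and Bergman metrics $\omega_t$. The \emph{ideal of the arc} is the ideal $J$ generated by the $\sigma_i(t)$, extended trivially over $t=\infty$. The next lemma is a weak form of well-known slope formulas \cite{PRS,DR}.

\begin{lemma}\label{l:slope}
Suppose that $\|g(t)\|\,\|g(t)^{-1}\|=O(|t|^{-\kappa})$. Then, as $t\to0$,
\[
\Phi(J)+o(1)\leq\frac{d\,\cM(\omega_t)}{\log|t|^{-2}}\leq\Phi(J)+nd\kappa+o(1).
\]
\end{lemma}

\begin{proof}
Let $\varphi_t=\log\big(\sum|\sigma_i(t)|^2/\sum|\sigma_i|^2\big)$, so that $\omega_t=\omega+dd^c\varphi_t$. The Chen--Tian formula \cite{Chen} reads
\begin{align*}
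d\,\cM(\omega_t)=\int_X\log\frac{\omega_t^n}{\omega^n}\,\omega_t^n
&-\sum_{j=0}^{n-1}\int_X\varphi_t\operatorname{Ric}(\omega)\wedge\omega^{n-1-j}\wedge\omega_t^j\\
&-\frac{n\mu}{n+1}\sum_{j=0}^n\int_X\varphi_t\,\omega^{n-j}\wedge\omega_t^j .
\end{align*}
The first integral is non-negative by Jensen's inequality. It is at most $nd\kappa\log|t|^{-2}+O(1)$, because $\omega_t\leq\|g(t)\|^2\|g(t)^{-1}\|^2\omega$.

The forms $\omega_t$ are the restrictions of a smooth form in $c_1(\cH)$, defined near $\cX_0$. Write $\cX_0=\sum b_iF_i$ and $F=\sum f_iF_i$. The function $\varphi_t/\log|t|^2$ is bounded for small $t$. It tends to $f_i/b_i$ locally uniformly near the points of $F_i$ that lie on no other component. Since the fibres $\cX_t$ converge to $\sum b_iF_i$ as currents, we get
\[
\frac{1}{\log|t|^{2}}\int_{\cX_t}\varphi_t\,\beta\longrightarrow\int_F\beta
\]
for every smooth $(n,n)$-form $\beta$. It remains to observe that $e(J)=F\cdot\sum_{j=0}^nH^{n-j}\cH^j$ and $e_D(J)=F\cdot D\cdot\sum_{j=0}^{n-1}H^{n-1-j}\cH^j$.
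\end{proof}

For a divisor $\Theta$ and $i\geq1$ put
\[
P_i(H,\Theta)=\sum_{j=1}^iH^{i-j}\big(H^j-(H-\Theta)^j\big).
\]

\begin{lemma}\label{l:segre}
Let $\Theta$ be an effective divisor on $X$. Suppose that $J$ defines a local complete intersection of codimension two, with cycle $\tau[\Theta\times\{0\}]$ and normal bundle $\cO\oplus\cO(\Theta)$. Then, for an arbitrary line bundle $H$,
\[
e(J)=\tau P_n(H,\Theta),\qquad e_D(J)=\tau D\cdot P_{n-1}(H,\Theta).
\]
\end{lemma}

\begin{proof}
The Segre class of the subscheme is $\tau[\Theta]/(1+\Theta)$ \cite[Chapter 4]{Fulton}. Hence $F$ pushes forward to zero, and $(-F)^j$ pushes forward to $-\tau\Theta(-\Theta)^{j-2}$ for $j\geq2$. Now expand $(H-F)^{n+1}$ and $D\cdot(H-F)^n$, and use the identity
\[
P_i(H,\Theta)=\sum_{j=2}^{i+1}\binom{i+1}{j}H^{i+1-j}\,\Theta(-\Theta)^{j-2}.\qedhere
\]
\end{proof}

We next reduce the study of one parameter subgroups to that of linear systems. Let $0\neq U\subset H^0(X,H)$ have base ideal $\fa_U$. On a resolution of $\fa_U$, write $H=M_U+\Theta_U$ for the decomposition into free and fixed parts, and set
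\[
\delta(U)=H^n-M_U^n,\qquad\delta_D(U)=D\cdot\big(H^{n-1}-M_U^{n-1}\big).
\]
After multiplication by a power of $t$, a one parameter subgroup becomes an arc $\sigma_i(t)=t^{k_i}\sigma_i$ in a suitable basis, with $\min k_i=0$. Its ideal is $J=\sum_{\tau\geq0}t^\tau\fa_{U_\tau}$, where $U_\tau$ is spanned by the $\sigma_i$ with $k_i\leq\tau$.

\begin{lemma}\label{l:1ps}
For such an ideal $J$ and any ample $\Q$-divisor $D$ we have
\begin{enumerate}
\item $e_H(J)\leq\frac{n-1}{n}\,e(J)$;
\item $0\leq\sum_{\tau\geq0}\delta(U_\tau)\leq h^0(X,H)\,e(J)$;
\item $e_D(J)\leq n\sum_{\tau\geq0}\delta_D(U_\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\max k_i$, so that $\cH+\kappa\cX_0$ is base point free.

(1) Put $a_j=F\cdot H^{n-j}\cH^j$. We have $a_0=0$, since no component of $F$ dominates $X$. Also $a_{j+1}-a_j=-F^2\cdot H^{n-1-j}\cH^j\geq0$. This is Zariski's lemma, applied to a surface cut out by general members of $|H|$ and $|\cH+\kappa\cX_0|$. The claim follows from $e_H(J)=a_1+\dots+a_{n-1}$ and $e(J)=a_1+\dots+a_n$.

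(2) We have $J\subset J':=\fa_{U_\tau}+(t^{\tau+1})$. On a common model $F-F'$ is effective, and $\cH,\cH'$ are nef on fibres. Therefore
\[
e(J)-e(J')=(F-F')\cdot\sum_j\cH^j(\cH')^{n-j}\geq0 .
\]
Lemma \ref{l:segre}, applied on a resolution of $\fa_{U_\tau}$, gives
\[
e(J')=(\tau+1)P_n(H,\Theta_{U_\tau})\geq(\tau+1)\delta(U_\tau)\geq0.
\]
So each of the at most $h^0(X,H)$ distinct spaces $U_\tau$ contributes at most $e(J)$ to the sum.

(3) By scaling, we may assume that $D$ is a general member of a very ample linear system. Restrict everything to $D$. Let $\mathcal L$ be the restriction of $\cH+\kappa\cX_0$ to the model of $D\times\PP^1$. It is nef, and $\mathcal L^n=n\kappa\,D\cdot H^{n-1}-e_D(J)$. Let $0\leq i<m\kappa$ and $\tau=\lfloor i/m\rfloor$. Since $t^\tau\fa_{U_\tau}\subset J$, the product of $t^i$ with any section of $mM_{U_\tau}|_D$ is a section of $m\mathcal L$. Thus
\[
h^0(m\mathcal L)\geq m\sum_{\tau<\kappa}h^0(mM_{U_\tau}|_D).
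\]
Asymptotic Riemann--Roch gives $\mathcal L^n\geq n\sum_{\tau<\kappa}D\cdot M_{U_\tau}^{n-1}$, which is (3).
\end{proof}

For a space $U$ of forms on $\PP^N$, let $\Sigma_U\subset\PP^N$ denote its zero set.

\begin{lemma}\label{l:penalty}
Suppose that $X\subset\PP^N$ and $H=\cO_X(\ell)$, and identify $H^0(X,H)$ with the forms of degree $\ell$, assuming that restriction is an isomorphism. Let $\Lambda\subseteq\PP^N$ be a linear space such that the set $X\cap\Lambda$ has pure dimension $j$. If $\Sigma_U\cap\Lambda$ has codimension at most $j$ in $\Lambda$, then $\delta(U)\geq\deg(X\cap\Lambda)$.
\end{lemma}

\begin{proof}
The number $M_U^n$ is the largest number of isolated common zeros in $X\setminus\Sigma_U$ of $n$ members of $U$. Hence $\delta(U)$ does not increase if $U$ is enlarged or slightly perturbed. Add to $U$ all forms vanishing on $\Lambda$, and then general forms, until $\Sigma_U$ is a subset of $\Lambda$ of codimension exactly $j$. Then move $U$ by a general projective transformation that preserves $\Lambda$ and is close to the identity. By Kleiman's transversality theorem, $X\cap\Sigma_U$ is now a finite set of at least $\deg(X\cap\Lambda)$ points. Each of them contributes at least one to $\delta(U)$.
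\end{proof}

\section{Projective examples}\label{s:examples}

In this section we prove Part (2) of Theorem \ref{t:main}. Fix $n$, $N$ and $\ell_0$, and put $r=N-n-1\geq2n$. Use coordinates $[u_0:\dots:u_r:y_0:\dots:y_n]$ on $\PP^N$, and let $\Lambda=\{y=0\}$. Set
\[
\gamma_j(x)=x+x^{2(\ell_0+1)^j}\quad(0\leq j\leq n),\qquad\nu=2\ell_0(\ell_0+1)^n.
\]
The scroll of the introduction is swept out by the linear spaces $\Lambda(t)=\{y_j=\gamma_j(t)u_j\}$. The products of at most $\ell_0$ of the $\gamma_j$ have pairwise distinct degrees, all at most $\nu$. Consequently, for a non-zero form $\psi(u,y)$ of degree at most $\ell_0$,
\begin{equation}\label{e:scroll}
\psi\big(u,(\gamma_j(x)u_j)_j\big)\ \text{ is non-zero and has degree at most $\nu$ in $x$.}
\end{equation}

\subsection{The ambient variety}\label{ss:ambient}
The construction uses integers $k>\nu$ and $a\gg k$, to be fixed in \S\ref{ss:choice}. Let $p=(r+1)(n+1)+1$ and $Y_0=\PP^r\times\PP^p$. Let $\xi_0,\dots,\xi_r$ be homogeneous coordinates on $\PP^r$. Let $x$ and $z_{ij}$ ($0\leq i\leq r$, $0\leq j\leq n$) be affine coordinates on $\PP^p$. Consider the points $o=(0,0)$ and $o'=(1,0)$ of $\PP^p$, and put
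\[
C=\PP^r\times\{o\},\qquad C'=\PP^r\times\{o'\},\qquad h_j^{(k)}=\sum_{i}\xi_iz_{ij}^k .
\]
Choose sections $u_i,y_j$ of $A=\cO(1,a)$, general subject to
\begin{equation}\label{e:jets}
\begin{aligned}
u_i&\equiv\xi_i,&y_j&\equiv\gamma_j(x)\xi_j+h_j^{(k)}&&\pmod{\fm_o^{k+1}},\\
u_i&\equiv\xi_i,&y_j&\equiv h_j^{(1)}&&\pmod{\fm_{o'}^{2}}.
\end{aligned}
\end{equation}
For $a$ large, these conditions do not constrain the values at any point outside $C\cup C'$. By Bertini's theorem the $N+1$ sections vanish transversally on a manifold $\Gamma$ of codimension $N+1$, which is disjoint from $C\cup C'$.

Let $Y$ be the blow-up of $Y_0$ along $C$, $C'$ and $\Gamma$, with exceptional divisors $E$, $E'$ and $E_\Gamma$. The sections define a morphism
\[
f:Y\to\PP^N,\qquad L:=f^*\cO(1)=A-E_\Gamma .
\]
A fibre of $\operatorname{Bl}_\Gamma Y_0\to\PP^N$ is an intersection of $N$ ample divisors in $Y_0$. It has codimension exactly $N$, because one more ample divisor cuts it down to $\Gamma$. The general fibre is connected by the Lefschetz theorem, so $f_*\cO_Y=\cO_{\PP^N}$. On $E\cong\PP^r\times\PP^{p-1}$, and likewise on $E'$, the map $f$ is the projection to $\PP^r=\Lambda$. In particular, every fibre of $f$ has codimension at least $2n+1$ in $Y$.

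Let $\zeta$ and $\zeta'$ be local equations of $E$ and $E'$. By \eqref{e:jets},
\begin{equation}\label{e:local}
y_j=\gamma_j(x)u_j+\zeta^k\tilde h_j\ \text{ near $E$},\qquad y_j=\zeta'\tilde h_j\ \text{ near $E'$},
\end{equation}
where $\tilde h_j$ restricts, up to a common unit, to $h_j^{(k)}$ on $E$ and to $h_j^{(1)}$ on $E'$. For fixed $\xi$ the $h_j^{(k)}$ are non-zero forms in disjoint sets of variables. They therefore define a surjection $\C^p\to\C^{n+1}$ with equidimensional fibres, and the same holds for the $h_j^{(1)}$. This has three consequences.
\begin{itemize}
\item The locus $T_0\subset E\cup E'$ where $(u_0,\dots,u_n)$ and $(\tilde h_0,\dots,\tilde h_n)$ are linearly dependent has codimension at least $n+1$ in $Y$.
\item The maps $([u],[\tilde h])$ from $E\setminus T_0$ and $E'\setminus T_0$ to $\PP^r\times\PP^n$ are dominant, with equidimensional fibres.
\item A non-zero form of degree at most $\ell_0$ vanishes to order at most $\nu$ along $E$ and along $E'$. For $E$ this is \eqref{e:scroll}, since $k>\nu$. For $E'$ it follows from the previous point.
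\end{itemize}

We need a similar bound for base ideals. It is essential that the integer $q$ below does not depend on $k$ or $a$.

\begin{lemma}\label{l:q}
There is an integer $q=q(n,N,\ell_0)\geq1$ with the following property. Let $U$ be a space of forms of degree at most $\ell_0$ with $\codim\Sigma_U\geq n+1$. Then $\fa_U\cO_Y$ contains $\cO(-qkE-qE')$ at every point of $E\cup E'$ outside a closed set $T_U$ of codimension at least $n+1$ in $Y$. The sets $T_U$ lie in finitely many algebraic families.
\end{lemma}

\begin{proof}
Let $\cT$ be the blow-up of $\PP^N\setminus\{u=0\}$ along $\Lambda$, with exceptional divisor $\cT_0=\PP^r\times\PP^n$. Define
\[
\Psi:\C\times\cT\to\PP^N,\qquad(x,[u:h])\mapsto[u:(\gamma_j(x)u_j+h_j)_j].
\]
This map involves neither $k$ nor $a$. We claim that there are an integer $q$ and closed sets $S_U\subset\cT_0$ of codimension at least $n$, lying in finitely many algebraic families, with the following property. At every point of $\C\times(\cT_0\setminus S_U)$, the pull-back of $\fa_U$ contains the $q$-th power of the ideal of $\C\times\cT_0$.

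Let $\mathcal G$ be an irreducible locally closed subset of a Grassmannian, consisting of spaces $U$ as in the statement. Let $\mathcal W\subset\mathcal G\times\C\times\cT$ be the universal zero scheme. Away from $\cT_0$ each $\Psi(x,\cdot)$ is an open embedding. So the part of $\mathcal W$ not lying over $\cT_0$ has dimension at most $\dim\mathcal G+N-n$. Let $\mathcal S$ be the closure of its image in $\mathcal G\times\cT$. No component of $\mathcal S$ lies in $\mathcal G\times\cT_0$. Hence, for general $U\in\mathcal G$, the fibre $\mathcal S_U$ meets $\cT_0$ in a set $S_U$ of dimension at most $N-n-1$. Over the complement of $\mathcal S$, the scheme $\mathcal W$ is supported on $\mathcal G\times\C\times\cT_0$, and the Nullstellensatz gives an exponent $q$. This proves the claim on a dense open subset of $\mathcal G$, and Noetherian induction proves it in general.

By \eqref{e:local}, near $E\setminus T_0$ we have $f=\Psi\circ(x,f_1)$, where $f_1$ is the lift to $\cT$ of $[u:\zeta^k\tilde h]$, and $f_1^*\cT_0=kE$. Near $E'\setminus T_0$ we have $f=\Psi\circ(0,f_1)$, where $f_1$ is the lift of $f$, and $f_1^*\cT_0=E'$. Take $T_U$ to be the union of $T_0$ and the preimages of $S_U$ under the two equidimensional maps $([u],[\tilde h])$.
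\end{proof}

The manifold $X$ will be a complete intersection of $c=r+p-n$ divisors in $Y$.

\begin{lemma}\label{l:general}
Fix ample $\Q$-divisors $A_1',\dots,A_c'$ on $Y$, and finitely many algebraic families of locally closed subsets of $Y$. Let $m$ be large and divisible. Let $X$ be the intersection of general members of $|mA_1'|,\dots,|mA_{c-1}'|$ and $|m^2A_c'|$. Then $X$ is smooth, connected and transversal to $E$ and $E'$. Moreover:
\begin{enumerate}
\item $f$ embeds $X$, and $H^0(\PP^N,\cO(\ell))\cong H^0(X,\ell L)$ for $\ell\leq\ell_0$;
\item $\dim(T\cap X)\leq\max\{0,n-\codim T\}$ for every member $T$ of the given families.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence is Bertini's theorem.

(1) A subscheme of length two imposes $2c$ conditions on the defining divisors. It thus suffices to show that those contained in a fibre of $f$ form a set of dimension less than $2c$. The reduced ones form a set of dimension at most $2\dim Y-(2n+1)=2c-1$. The locus where $df$ has rank $j$ has image of dimension at most $j$, so it has dimension at most $j+\dim Y-2n-1$. At each of its points, the directions killed by $df$ form a space of dimension $\dim Y-j-1$. So the non-reduced ones form a set of dimension at most $2c-2$.

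For $m$ large, the Koszul complex and Kodaira vanishing give $H^0(Y,\ell L)\cong H^0(X,\ell L)$. Now use $f_*\cO_Y=\cO_{\PP^N}$.

(2) Containing a given irreducible set of positive dimension imposes more than $j$ conditions on the $j$-th multiple of a very ample divisor. Once $j$ exceeds the dimensions of the parameter spaces, a general divisor therefore contains no positive-dimensional component of any $T$. Intersect every $T$ with this divisor and repeat.
\end{proof}

\subsection{Choice of the parameters}\label{ss:choice}
For positive rational numbers $\eta<1$, $b$ and $\varepsilon$, put $B_0=A-bE$ and
\[
A_i=\begin{cases}A-E'&\text{if }1\leq i\leq r,\\ A-E'-\varepsilon E&\text{if }r<i<c,\\ (1-\eta)L+\eta B_0&\text{if }i=c.\end{cases}
\]
The class $A-\alpha E-\alpha'E'$ is nef when $\alpha,\alpha'\geq0$ and $\alpha+\alpha'\leq a$. So $B_0$ and all the $A_i$ are nef for $a$ large. For a polynomial $\Xi$ of degree $n$ in divisor classes, write $\langle\Xi\rangle=\Xi\cdot A_1\cdots A_c$.

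We compute these numbers on the three exceptional divisors. On $E$ and on $E'$, let $H_1$ and $H_2$ be the hyperplane classes of the two factors. Both $A$ and $L$ restrict to $H_1$, and the normal bundle is $-H_2$.
\begin{itemize}
\item On $E$ we have $A_1\cdots A_c=\eta b\,\varepsilon^{p-n-1}H_1^rH_2^{p-n}$. Hence $\langle\Xi\rangle=0$ whenever $\Xi$ is divisible by $L\cdot E$ or $A\cdot E$, and
\[
s:=\langle E(-E)^{n-1}\rangle=\eta b\,\varepsilon^{p-n-1}.
\]
\item On $E'$ we have $A_1\cdots A_c=H_1(H_1+H_2)^{c-1}$. Hence
\begin{equation}\label{e:E'}
\langle E'L^j(-E')^{n-1-j}\rangle=\binom{c-1}{r-1-j}\geq1\qquad(0\leq j\leq n-1).
\end{equation}
These numbers depend only on $n$ and $N$.
\item On $E_\Gamma$ the classes $A_1,\dots,A_{c-1}$ are pulled back from $\Gamma$, and $\dim\Gamma<c-1$. Hence $\langle\Xi\rangle=0$ whenever $\Xi$ is divisible by $E_\Gamma$.
\end{itemize}
Since $L-E'$ is effective, it follows that
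\begin{equation}\label{e:degree}
\langle B_0L^{n-1}\rangle=\langle L^n\rangle\geq\langle E'L^{n-1}\rangle\geq1 .
\end{equation}

By \eqref{e:E'}, the number $s'=\langle P_n(L,E')\rangle$ is positive and depends only on $n$ and $N$. For the same reason there is $Q_1=Q_1(n,N,\ell_0)\geq0$ such that
\begin{equation}\label{e:Q1}
\Big\langle L\cdot\big((\ell L)^{n-1}-(\ell L-\alpha'E')(\ell L-qE')^{n-2}\big)\Big\rangle\leq Q_1
\end{equation}
for $1\leq\ell\leq\ell_0$ and $0\leq\alpha'\leq\nu$. We now fix the parameters, in the following order.
\begin{enumerate}
\item Put $Q=\max\{2\ell_0^{n-1},2Q_1+4\}$ and $N_0=\binom{N+\ell_0}{N}$, and let
\[
\eta=\frac{1}{4\ell_0n^2(n+1)N_0Q}.
\]
\item Choose $k>\nu$ with $\eta k\geq6\nu q^{n-2}s'$, and put $b=3k/\eta$.
\item Choose $\varepsilon$ so that $s=3k\varepsilon^{p-n-1}$ satisfies $s'<k^ns<2s'$.
\item Choose $a\geq\max\{b,\,1+\varepsilon,\,q(k+1)\}$, large enough for \S\ref{ss:ambient}.
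\end{enumerate}
These choices give
\begin{equation}\label{e:balance}
b\,\nu(qk)^{n-2}s\leq1,\qquad k^ns+s'<3k^ns=\eta b\,k^{n-1}s .
\end{equation}
The first inequality will control one parameter subgroups, and the second will make an arc destabilizing.

Fix an ample divisor $A'$ on $Y$. For a rational $\theta>0$, apply Lemma \ref{l:general} with $A_i'=A_i+\theta A'$ and with the following families, where $U$ ranges over spaces of forms of degree at most $\ell_0$:
\begin{itemize}
\item the sets $f^{-1}\Sigma_U$ and $f^{-1}\Sigma_U\setminus(E\cup E')$;
\item the sets $T_U$ of Lemma \ref{l:q};
\item the divisors of type $(\ell,\alpha)$ on $E$ and on $E'$, for $\ell\leq\ell_0$ and $\alpha\leq\nu$.
\end{itemize}
Being general, $X$ also avoids $T_0$ and $f^{-1}\Lambda\setminus(E\cup E')$, which have codimension at least $n+1$. We regard $X$ as a subvariety of $\PP^N$. It is linearly normal, and as sets
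\[
X\cap\Lambda=Z\sqcup Z',\qquad Z=X\cap E,\quad Z'=X\cap E'.
\]
By adjunction,
\begin{equation}\label{e:K}
K_X=m^2\big((1-\eta)L+\eta B\big),\qquad B=B_0+\frac1\eta\Big(\theta A'+\frac1m\sum_{i<c}A_i'+\frac{K_Y}{m^2}\Big).
\end{equation}
For each $\theta$ we take $m\geq1/\theta$ so large that $B$ is ample. Then $K_X$ is ample as well. Put $\Pi=m^{c+1}$. As $\theta\to0$ we have
\begin{equation}\label{e:limit}
B\to B_0,\qquad\Pi^{-1}\,\Xi\cdot X\to\langle\Xi\rangle\quad\text{for every }\Xi .
\end{equation}

\begin{proposition}\label{p:main}
For $\theta$ sufficiently small, the following hold.
\begin{enumerate}
\item The Mabuchi functional is unbounded below on the Bergman metrics of $(X,L)$.
\item Let $H=\ell L$ with $\ell\leq\ell_0$, and let $J$ be the ideal of a one parameter subgroup of $SL(H^0(X,H))$. Then
\[
\Phi(J)\geq\frac{m^2}{4\ell_0n(n+1)}\,e(J)\geq0 .
\]
\end{enumerate}
\end{proposition}

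\subsection{A destabilizing arc}
We prove Proposition \ref{p:main}(1). Take $H=L$ and the arc given by the sections
\[
t^ku_i\quad(0\leq i\leq r),\qquad y_j-\gamma_j(t)u_j\quad(0\leq j\leq n).
\]
It satisfies $\|g(t)\|\,\|g(t)^{-1}\|=O(|t|^{-k})$, and its ideal $J$ is cosupported on $(Z\cup Z')\times\{0\}$. Near $Z\times\{0\}$, equation \eqref{e:local} gives
\[
y_j-\gamma_j(t)u_j=(x-t)\,c_j(x,t)\,u_j+\zeta^k\tilde h_j,\qquad c_j(0,0)=\gamma_j'(0)=1 .
\]
Since $X$ avoids $T_0$, these sections generate $(x-t,\zeta^k)$. This ideal contains $t^k$, because $\zeta$ divides $x$. So $J=(x-t,\zeta^k)$ near $Z\times\{0\}$. In the same way $J=(t,\zeta')$ near $Z'\times\{0\}$.

The function $x$ is regular on a neighbourhood of all of $Z$. Lemma \ref{l:segre} therefore applies with $\tau=1$ and $\Theta=kZ+Z'$. As $\theta\to0$ we obtain
\[
\frac{e(J)}{\Pi}\to k^ns+s',\qquad\frac{e_L(J)}{\Pi}\to s'',\qquad\frac{e_B(J)}{\Pi}\to bk^{n-1}s+s'',
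\]
where $s''=\langle L\cdot P_{n-1}(L,E')\rangle\geq0$ by \eqref{e:E'}. Also $\mu/m^2\to1$ by \eqref{e:degree} and \eqref{e:K}. Hence, by \eqref{e:balance},
\[
\frac{\Phi(J)}{m^2\Pi}\longrightarrow\frac{n}{n+1}(k^ns+s')-s''-\eta b\,k^{n-1}s<0 .
\]
On the other hand $d=L^n=O(\Pi)$ and $m\to\infty$. So $\Phi(J)+ndk<0$ for small $\theta$, and Lemma \ref{l:slope} shows that $\cM(\omega_t)\to-\infty$.

\subsection{Numerical semistability}
Proposition \ref{p:main}(2) rests on the following estimate.

\begin{lemma}\label{l:key}
Let $\theta$ be sufficiently small, and let $H=\ell L$ with $\ell\leq\ell_0$. Then $\delta_B(U)\leq Q\,\delta(U)$ for every non-zero $U\subset H^0(X,H)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:general}(1) we may view $U$ as a space of forms of degree $\ell$. There are three cases. The conditions imposed on $\theta$ below are finite in number and do not involve $U$.

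\medskip

\textbf{Case 1.} $\codim\Sigma_U\leq n$. Lemma \ref{l:penalty}, applied to the linear space $\PP^N$, gives $\delta(U)\geq L^n$. By \eqref{e:degree} and \eqref{e:limit},
\[
\delta_B(U)\leq B\cdot H^{n-1}\leq2\ell_0^{n-1}L^n\leq Q\,\delta(U).
\]

\medskip

\textbf{Case 2.} $\codim\Sigma_U\geq n+1$, and $\Sigma_U\cap\Lambda$ has codimension at least $n$ in $\Lambda$. Then $f^{-1}\Sigma_U$ has codimension at least $n+1$ in $Y$. By Lemma \ref{l:general}(2), the base locus of $U$ on $X$ is finite. A general member of a very ample multiple of $B$ avoids it, so $\delta_B(U)=0$.

\medskip

\textbf{Case 3.} $\codim\Sigma_U\geq n+1$, and $\Sigma_U\cap\Lambda$ has codimension at most $n-1$ in $\Lambda$. Lemma \ref{l:penalty} and \eqref{e:degree} give
\[
\delta(U)\geq L^{n-1}\cdot Z'\geq\Pi/2 .
\]
It is therefore enough to prove that $\delta_B(U)\leq(Q_1+2)\Pi$.

Let $D\subset X$ be a general member of a very ample multiple of $B$. By Lemma \ref{l:general}(2), the sets $X\cap\Sigma_U\setminus(Z\cup Z')$ and $X\cap T_U$ are finite, so $D$ avoids them. Let $\pi:\tilde D\to D$ be a resolution of $\fa_U\cO_D$, with fixed divisor $\Theta$. By Lemma \ref{l:q},
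\[
\Theta\leq\pi^*(qkZ+qZ').
\]
On $\tilde D$ consider the classes
\[
M=\ell A-\Theta,\qquad M_0=\ell A-qkZ-qZ'.
\]
The class $M_0$ is nef by the choice of $a$. The class $M=(H-\Theta)+\ell E_\Gamma$ is also nef. Indeed, both summands are non-negative on curves not lying over $E_\Gamma$, while curves lying over $E_\Gamma$ are disjoint from $\Theta$. This disjointness also gives
\begin{equation}\label{e:deltaD}
\delta_D(U)=(\ell A)^{n-1}\cdot D-M^{n-1}.
\end{equation}

Pick $0\neq\psi\in U$, and let $\alpha,\alpha'\leq\nu$ be its orders of vanishing along $E$ and $E'$. Its leading terms along $E$ and $E'$ define divisors of type $(\ell,\alpha)$ and $(\ell,\alpha')$. By Lemma \ref{l:general}(2), these contain no component of $Z$ or $Z'$. So on $D$ we can write
\[
\operatorname{div}(\psi)+\ell E_\Gamma=\alpha Z+\alpha'Z'+R,
\]
where $\psi$ is viewed as a section of $\ell L$, and $R$ is effective with no component in $Z\cup Z'$. Let $\tilde R$ be the strict transform of $R$. The divisors $\Theta$ and $\tilde R$ have no common component, and both are contained in the pull-back of the left-hand side. Hence $M-\tilde R$ is effective. Moreover $M-M_0$ is represented by an effective divisor having no component in common with $\tilde R$. As $M$ and $M_0$ are nef,
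\[
M^{n-1}\geq M^{n-2}\cdot\tilde R\geq M_0^{n-2}\cdot\tilde R=M_0^{n-2}\cdot(\ell A-\alpha Z-\alpha'Z').
\]
Together with \eqref{e:deltaD}, this gives
\[
\delta_B(U)\leq B\cdot\Big((\ell A)^{n-1}-(\ell A-\alpha Z-\alpha'Z')(\ell A-qkZ-qZ')^{n-2}\Big).
\]
The right-hand side depends on $U$ only through the finitely many triples $(\ell,\alpha,\alpha')$. Divide it by $\Pi$ and let $\theta\to0$. Since $E\cap E'=\emptyset$, the limit is the sum of a term on $E$ and a term on $E'$. The first is $b\alpha(qk)^{n-2}s$, which is at most $1$ by \eqref{e:balance}. The second is at most $Q_1$ by \eqref{e:Q1}. So $\delta_B(U)\leq(Q_1+2)\Pi$ for small $\theta$.
\end{proof}

We can now prove Proposition \ref{p:main}(2). By Lemmas \ref{l:1ps} and \ref{l:key},
\[
e_B(J)\leq n\sum_\tau\delta_B(U_\tau)\leq nQ\sum_\tau\delta(U_\tau)\leq nQN_0\,e(J).
\]
By \eqref{e:K} we have $\mu\geq m^2(1-\eta)/\ell$ and
\[
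e_{K_X}(J)=m^2\Big(\frac{1-\eta}{\ell}\,e_H(J)+\eta\,e_B(J)\Big).
\]
Lemma \ref{l:1ps}(1) and the choice of $\eta$ then give
\[
\frac{\Phi(J)}{m^2}\geq\Big(\frac{1-\eta}{\ell}\Big(\frac{n}{n+1}-\frac{n-1}{n}\Big)-\eta nQN_0\Big)e(J)\geq\frac{e(J)}{4\ell_0n(n+1)} .
\]
This completes the proof of Proposition \ref{p:main}.

\medskip

We deduce Theorem \ref{t:main}(2). Let $\ell\leq\ell_0$. By Proposition \ref{p:main}(2), Lemma \ref{l:slope} and \eqref{e:paul}, the function $\log\|\lambda(t).w\|-\log\|\lambda(t).v\|$ has non-negative slope for every one parameter subgroup $\lambda$. So the pair of the embedding by $|\ell L|$ is numerically semistable.

Now let $\ell\geq1$ be arbitrary. If $\omega'$ is a Bergman metric of $L$, then $\ell\omega'$ is induced by a semidefinite Hermitian form on $H^0(X,\ell L)^*$. It is therefore a $C^\infty$ limit of Bergman metrics of $\ell L$. By Proposition \ref{p:main}(1), the Mabuchi functional is unbounded below on the Bergman metrics of $\ell L$. By \eqref{e:paul} the corresponding pair is not semistable.

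\medskip

It remains to prove numerical stability. Consider a pair for a special linear group. Let $I$ be the identity matrix, viewed as a vector in a sum of copies of the standard representation. Let $\deg V$ be the least positive integer $j$ such that all weights of $V$ lie in $j\,\mathcal N_T(I)$.

\begin{definition}[Paul; see {\cite[Section 3]{PSZ}}]
The pair $(v,w)$ is numerically stable if $(I^{\otimes\deg V}\otimes v^{\otimes j},\,w^{\otimes(j+1)})$ is numerically semistable for some positive integer $j$.
\end{definition}

For the pair of the embedding by $|\ell L|$, the representation $V$ is polynomial of degree $d_0=\deg R_X\cdot\deg\Delta_X$, so $\deg V\leq d_0$. Let $\lambda$ be a one parameter subgroup with ideal $J$. By Mumford's formula \cite[Theorem 2.9 and its proof]{Mumford}, the resultant vanishes to order $e(J)$ along the arc obtained by normalizing $\lambda$ so that $\min k_i=0$. Since $\|\lambda(t)\|\geq1$, it follows that, as $t\to0$,
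\[
\deg V\cdot\log\|\lambda(t)\|-\log\|\lambda(t).v\|\leq\deg\Delta_X\cdot e(J)\log|t|^{-1}+O(1).
\]
For $\ell\leq\ell_0$, Proposition \ref{p:main}(2), Lemma \ref{l:slope} and \eqref{e:paul} bound the slope of $\log\|\lambda(t).w\|-\log\|\lambda(t).v\|$ from below by a positive multiple of $e(J)$, and the multiple does not depend on $\lambda$. So there is a single $j$ for which
\[
(j+1)\log\|\lambda(t).w\|-j\log\|\lambda(t).v\|-\deg V\cdot\log\|\lambda(t)\|
\]
has non-negative slope for every $\lambda$. This is numerical stability, and Theorem \ref{t:main} is proved.

\end{document}
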